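\documentclass[11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,array}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Tor}{{\mathrm{Tor}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\Spin}{{\mathrm{Spin}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\rO}{{\mathrm{O}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Mp}{{\mathrm{Mp}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

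\begin{document}

\title{Theta lifts from $\SL_2^3$ to $\Spin_8$ and $G_2$-invariant functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract}
For the dual pair $\SL_2^3/\mu_2\times\Spin_8$ in $p$-adic $E_7$, we determine the irreducible quotients of the theta lift of every
generic representation. We deduce the dimension of the space of $G_2$-invariant functionals on every irreducible representation
of $\Spin_8$. It is at most two.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb Q_p$ with absolute value $\nu=|\cdot|$, and groups are identified with their $F$-points.
The split adjoint group of type $E_7$ contains a dual pair $H\times G$, where $G=\Spin_8$ is the derived group of a Levi subgroup and
$H=\SL_2^3/\mu_2$, that is,
\[
H=\{(g_1,g_2,g_3)\in \GL_2^3 ~|~ \det g_1=\det g_2=\det g_3\}/F^{\times}.
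\]
Let $H_1,H_2,H_3$ be the three copies of $\SL_2$ in $H$, and let $B=SU$ be the upper triangular Borel subgroup. An irreducible
representation $\sigma$ of $H$ is generic, for some Whittaker datum $(U,\psi_U)$, exactly when no $H_i$ acts trivially. Its big theta lift is
\[
\Theta(\sigma)=(\Pi\otimes\sigma^{\vee})_H,
\]
where $\Pi$ is the minimal representation of $E_7$. Since $\Pi_{U,\psi_U}\cong C_c(G/G_2)$, two problems are attached to this pair.
The first is Howe duality: does $\Theta(\sigma)$ have finite length and a unique irreducible quotient, and does this quotient determine $\sigma$?
The second is to compute, for every irreducible representation $\pi$ of $G$,
\[
m(\pi)=\dim\Hom_G(C_c(G/G_2),\pi)=\dim\Hom_{G_2}(\pi^{\vee},\bbC).
\]

Gan and Gomez \cite{GG14} used the pair to decompose $L^2(G/G_2)$. The closest work on the two problems is by Wang \cite{Wan26}.
It determines the lifts of principal series in general position and of constituents of unitary principal series, and it gives an example with $m(\pi)=2$.
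Over $\mathbb R$, finite length is due to Loke and Savin \cite{LS26}. The parallel problems for $F_4/\Spin_9$ and $E_6/F_4$ are treated in
\cite{KaS23} and \cite{BGS26}. We solve the first problem for all generic $\sigma$, unitary or not, and the second for all $\pi$.

\vskip 10pt

The answers involve two families that come from smaller dual pairs. For the first, let $\rho$ be an infinite-dimensional irreducible
representation of $\SL_2$. The group $H/H_i$ is the split $\SO_4$, and the classical theta lift of $\rho$ to it is irreducible. Let $\sigma_i(\rho)$ be
the tensor product of this lift with $I_i$, the normalized principal series of $\PGL_2$ induced from $\diag(t,1)\mapsto|t|^{3/2}$, on which $H$
acts through $g_i$. Let $\theta_i(\rho)$ be the classical small theta lift of $\rho$ to $G$, for the $i$-th 8-dimensional representation of $G$.

For the second, let $T\subset S$ consist of the triples with $g_1=g_2=g_3$, and let $w$ be the triple with all
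$g_i=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $A=S/T$ and $\tilde A=A\rtimes\langle w\rangle$.
Composed with the three co-roots, a character $\mu$ of $A$ gives three characters of $F^{\times}$ with $\mu_1\mu_2\mu_3=1$. Let
\[
I(\mu)=\Ind_B^H(\mu\,\delta_B^{1/2}) \qquad\text{(normalized induction)}.
\]
The group $\tilde A\times G$ is a dual pair in $E_6\rtimes\mathbb Z/2\mathbb Z$, studied in \cite{GS22}. The lift of an irreducible representation $\xi$ of
$\tilde A$ has a distinguished constituent $\pi_{\xi}$, defined in Section \ref{S:E6}.

In Theorem \ref{T:howe} we prove that $\Theta(\sigma)$ has finite length for all generic $\sigma$, and we establish the following table.
\[
\begin{array}{c||c|c}
\sigma & \Theta(\sigma) & \text{irreducible quotients} \\ \hline
\sigma_i(\rho) & \text{reducible} & \theta_i(\rho) \\ \hline
\text{any other quotient of } I(\mu) & \text{reducible} & \pi_{\xi} \text{ for all } \xi \text{ containing } \mu \\ \hline
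\text{all remaining } \sigma & \text{irreducible} & \Theta(\sigma), \text{ which determines } \sigma
\end{array}
\]
Thus, among generic representations, Howe duality can fail only in the second row. All unitary generic $\sigma$ are in the third row.
In Theorem \ref{T:mult} we prove that
\[
m(\pi_{\xi})=\#\{\mu\subset\xi ~|~ \mu_i\neq\nu^2 \text{ for } i=1,2,3\}\leq 2.
\]
For every other $\pi$ we have $m(\pi)\leq 1$, with equality if and only if $\pi$ is a quotient of the lift of a $(U,\psi_U)$-generic representation.
For non-generic $\sigma$ we do not list the quotients. Section \ref{S:nongeneric} shows that these lifts are composites of two classical ones.

\vskip 10pt

The method comes from Hanzer and Savin \cite{HS24} and from Karasiewicz and Savin \cite{KaS23}. They apply the Fourier-Jacobi functor,
which turns the minimal representation into a Weil representation and loses only trivial constituents. Multiplicities are then read off from
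the lift in the opposite direction. In their cases the functor produces a classical dual pair. Here it does not: the image of $\Theta(\sigma)$ has infinite
length. We get around this by keeping one more operator, the cubic phase that appears in the construction of minimal representations by Kazhdan and Savin
\cite{KS90}. With this operator the functor preserves irreducibility (Section \ref{S:FJ}), and both problems become questions about functions of
three $2\times 2$ matrices (Sections \ref{S:triples}--\ref{S:E6}).

\section{Fourier-Jacobi functor} \label{S:FJ}

\subsection{One more operator}
Let $\alpha$ be the simple root of $G$ at the branch point. It defines the Heisenberg parabolic $P=MN$. Let $M'\cong\SL_2^3$ be the derived group of $M$,
and $Z$ the center of $N$. Fix a non-trivial character $\psi$ of $Z\cong F$, and let $\omega_{\psi}$ be the Heisenberg-Weil representation of $M'N$.
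For a smooth $G$-module $\pi$, the $M'$-module $FJ(\pi)$ is defined by
\[
\pi_{Z,\psi}\cong FJ(\pi)\otimes\omega_{\psi}.
\]
This functor is exact, and $FJ(\pi)=0$ if and only if $G$ acts trivially on $\pi$ \cite{Wei03}.

Let $V$ be the product of the five root groups of height at least 3. It is a maximal abelian subgroup of $N$. Let $\psi_V$ be the character equal to $\psi$ on $Z$
and trivial on the other four root groups. As $(\omega_{\psi})_{V,\psi_V}$ is a line, we have $FJ(\pi)\cong\pi_{V,\psi_V}$. The root group $U_{-\alpha}$ is not in $P$,
but it normalizes $V$ and fixes $\psi_V$. Hence $FJ(\pi)$ is a module for the free product
\[
\Gamma=M'\ast U_{-\alpha}.
\]

\begin{prop} \label{P:sub}
Every $\Gamma$-submodule $\cV$ of $FJ(\pi)$ equals $FJ(\pi')$ for some $G$-submodule $\pi'$ of $\pi$.
\end{prop}
\begin{proof}
Let $p:\pi\rightarrow\pi_{V,\psi_V}$ be the projection, $B_G$ the Borel subgroup of $G$, and $P_{\alpha}$ the parabolic generated by $B_G$ and $U_{-\alpha}$.
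For a subgroup $R$ of $G$ put
\[
\pi[R]=\{v\in\pi ~|~ p(gv)\in\cV \text{ for all } g\in R\}.
\]
This space is $R$-stable. Note that $\pi[N]$ is the preimage of $\cV\otimes\omega_{\psi}$, so it is stable under $M'$. Since $P=M'B_G$, it follows that $\pi[B_G]=\pi[P]$.
The set $U_{-\alpha}B_G$ is dense in $P_{\alpha}$, the function $g\mapsto p(gv)$ is locally constant, and $\cV$ is $U_{-\alpha}$-stable. So $\pi[B_G]=\pi[P_{\alpha}]$ as well.
The two parabolics generate $G$. Thus $\pi'=\pi[B_G]$ is a $G$-submodule, and $FJ(\pi')\subseteq\cV$.

Conversely, let $v\in\pi[N]$, and let $T_0$ be a compact open subgroup of $\alpha^{\vee}(F^{\times})$ fixing $v$. View $\pi$ as a sheaf on the dual of $Z$, and let $v'$ be the
product of $v$ with the characteristic function of the open orbit $T_0\psi$. Then $p(v')=p(v)$. For $g\in P$, the image of $gv'$ in $\pi_{Z,\psi}$ is zero unless $g\in M'NT_0$, and then it lies in
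$\cV\otimes\omega_{\psi}$. Hence $v'\in\pi'$.
\end{proof}

By a theorem of Casselman \cite[Chapters X and XI]{BW00}, the only irreducible representations that have a non-split extension with $1_G$, in either order,
are the four representations $C^{\infty}(G/Q)/\bbC$, where $Q$ is a maximal parabolic. We call them \emph{adjacent} to $1_G$.

\begin{cor} \label{C:faithful}
Let $\pi\neq 1_G$ be irreducible. Then $FJ(\pi)$ is an irreducible $\Gamma$-module, and it determines $\pi$. For any smooth $\pi'$ the map
\[
\Hom_G(\pi',\pi)\rightarrow\Hom_{\Gamma}(FJ(\pi'),FJ(\pi))
\]
is injective. It is bijective if $\pi$ is not adjacent to $1_G$.
\end{cor}
\begin{proof}
Irreducibility and injectivity are clear. The graph of a $\Gamma$-map comes from a submodule of $\pi'\oplus\pi$ that meets $\pi$ trivially.
This submodule is the graph of a $G$-map $\pi''\rightarrow\pi$, where $G$ acts trivially on $\pi'/\pi''$. The other two claims follow.
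\end{proof}

\subsection{Minimal representations}
Let $\bbM$ be the algebra of $2\times 2$ matrices, with the quadratic form $\det$ and the adjugate $x\mapsto\bar x$. Let $C$ be $0$, the diagonal subalgebra $D$, or $\bbM$.
The Jordan algebra $J=F^3\oplus C^3$ of hermitian $3\times 3$ matrices gives a split group containing $G$, with a minimal representation $\Pi_C$:
\[
\begin{array}{c||c|c|c}
C & 0 & D & \bbM \\ \hline
\text{group} & D_4 & E_6\rtimes\mathbb Z/2\mathbb Z & E_7 \\ \hline
\text{dual to } G & 1 & \tilde A & H
\end{array}
\]
The last row acts on $x=(x_1,x_2,x_3)\in C^3$ by $(g_2x_1g_3^{-1},\,g_3x_2g_1^{-1},\,g_1x_3g_2^{-1})$. It preserves
\[
d_i=\det x_i \quad\text{and}\quad \phi=\tr(x_1x_2x_3)=N_J(x).
\]
The Heisenberg group $\mathscr N\supseteq N$ of the larger group has $\mathscr N/Z=F\oplus J\oplus J\oplus F$. We use two facts, from \cite{KS90} and \cite[Theorem 6.1]{MS97}.
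First, $(\Pi_C)_{Z,\psi}$ is the Heisenberg representation of $\mathscr N$. Second, the kernel of $(\Pi_C)_Z\rightarrow(\Pi_C)_{\mathscr N}$ is $C_c(\Omega)$, where $\Omega$ is the orbit of highest weight vectors in the
dual of $\mathscr N/Z$, and the Levi acts on it geometrically up to a positive character. The points of $\Omega$ with first coordinate 1 are the $(1,x,x^{\#},N_J(x))$, $x\in J$.

\begin{prop} \label{P:FJmin}
We have $FJ(\Pi_C)\cong C_c(C^3)$. The $i$-th factor of $M'$ acts by the Weil representation in the variable $x_i$, and $t\in U_{-\alpha}\cong F$ acts by multiplication by $\psi(t\phi)$.
The group dual to $G$ acts geometrically.
\end{prop}
\begin{proof}
The symplectic complement of $N/Z$ in $\mathscr N/Z$ is the sum of three spaces $F^2\otimes C$, one for each factor of $M'$. As in \cite[Section 5]{HS24}, $FJ(\Pi_C)$ is the Weil representation of this complement.
Let $\mathscr V\supseteq V$ be the preimage in $\mathscr N$ of the last two summands $J\oplus F$. Take the model in which $C^3\subset\mathscr V$ acts by multiplication. Evaluation at $x$ is then the unique
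functional for a character $\psi_x$ of $\mathscr V$. The group $U_{-\alpha}$ fixes $\psi_x$, so it acts by multiplication by a function. Now conjugate by the reflection in $\alpha$. Then $U_{-\alpha}$ becomes $U_{\alpha}\subset\mathscr N$,
and $\psi_x$ becomes a character trivial on $Z$ with coordinates $(1,x)$. Its only extension in $\Omega$ is $(1,x,x^{\#},N_J(x))$. This gives the last two claims.
\end{proof}

Put $\cS=C_c(\bbM^3)$ and, for a smooth $H$-module $\tau$,
\[
\cF(\tau)=(\cS\otimes\tau)_H, \quad\text{so that}\quad FJ(\Theta(\sigma))\cong\cF(\sigma^{\vee}).
\]
By \cite[Theorem 1.1]{MS97}, $\Pi_{U,\psi_U}$ is the space of compactly supported functions on the rank one elements of the exceptional Jordan algebra with a given invertible diagonal.
These correspond to pairs of octonions of given non-zero norms, and they form a $G$-orbit with stabilizer $G_2$; see \cite{GG14}. The conjugacy class of $G_2$ depends on $\psi_U$. Hence
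\[
FJ(C_c(G/G_2))\cong\cF(\cW), \quad\text{where}\quad \cW=\ind_U^H\bar\psi_U.
\]

\begin{lemma} \label{L:minimal}
If $\tau$ is $\cW$, or irreducible and generic, then the trivial $\Gamma$-module is not a quotient of $\cF(\tau)$.
\end{lemma}
\begin{proof}
A generic irreducible $\tau$ is a quotient of some $\cW$, and the trivial $\Gamma$-module is $FJ(\Pi_0)$. By Corollary \ref{C:faithful} we must show that $\Pi_0$, which is self-dual and invariant under the adjoint group, has no functional invariant under the standard $G_2$.
A point of $\Omega$ is a tensor $v_1\otimes v_2\otimes v_3$, and its restriction to $N\cap G_2$ is the non-zero binary cubic $v_1v_2v_3$. So such a functional would factor through $(\Pi_0)_N$. There the highest co-root acts by $\nu^2$
\cite[proof of Proposition 2.4]{HS24}. As this co-root lies in $G_2$, the functional is zero.
\end{proof}

\section{Triples of matrices} \label{S:triples}

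By a \emph{module} we mean a $\Gamma$-subquotient of a direct sum of copies of $\cS$. In this section we attach to every module a sheaf on $F^4$ and find the operators that act on its most important stalk.

\subsection{Stalks}
Up to scalars, $\Gamma$ contains the multiplications by $\psi(td_i)$ and $\psi(t\phi)$, the dilations of each $x_i$, and the Fourier transform in each $x_i$.
Since $\phi$ is the scalar product of $x_1$ and $\overline{x_2x_3}$, it also contains the substitutions
\[
m_1(t): x_1\mapsto x_1+t\,\overline{x_2x_3}
\]
and their cyclic images $m_2(t)$, $m_3(t)$. Thus a module $\cV$ is a sheaf \cite{BZ76} on the space of $b=(d_1,d_2,d_3,\phi)$, and $\cV\mapsto\cV_b$ is exact. The substitution $m_1(t)$ acts on this space by
\[
d_1\mapsto d_1+t\phi+t^2d_2d_3,\qquad \phi\mapsto\phi+2td_2d_3,
\]
and it preserves $\Delta=\phi^2-4d_1d_2d_3$. Call two points equivalent if they are related by dilations and substitutions. Equivalent points have isomorphic stalks. The formulas give:
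\begin{itemize}
\item If $\Delta$ is a non-zero square, then $b$ is equivalent to $s=(0,0,0,1)$. We call $\cV_s$ the \emph{split stalk}.
\item If $b$ is not on one of the three $d_i$-axes, then it is equivalent to a point with $\phi=0$ and at least two non-zero $d_i$. We call $\cV$ \emph{small} if it is supported on the three axes.
\end{itemize}
Conjugation by the reflection in $\alpha$ identifies $FJ(\pi)_b$ with the coinvariants of $\pi$ for a character of $N$. This character lies in an open $M$-orbit when $\Delta\neq 0$.

On a small module $U_{-\alpha}$ acts trivially. So an irreducible small module is either trivial or of the form $\rho^{(i)}$: an infinite-dimensional irreducible representation $\rho$ of the $i$-th factor of $M'$.
Let $\Theta_i(\rho)$ be the classical big lift of $\rho$ to $G$, normalized so that $FJ(\Theta_i(\rho))=\rho^{(i)}$. This is possible for $M'$ by \cite[Corollary 4.2]{HS24}, and then $\phi=0$ on the support, since the support meets no open orbit.
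By \cite[Lemma 4.3]{HS24}, $\Theta_i(\rho)$ is irreducible unless $\rho$ is the principal series $\rho_{\infty}$ induced from $\nu^3$. In that case it has length two and its only irreducible quotient is $1_G$.
This accounts for three of the representations adjacent to $1_G$. The fourth has one-dimensional stalks at all points with $\Delta\neq 0$, by the Bruhat decomposition.

\subsection{Operators on the split stalk}
Let $e=\diag(1,0)$. The fiber over $s$ is the $H$-orbit of $(e,e,e)$, with stabilizer $T$. Hence
\[
\cF(\tau)_s\cong\tau_T.
\]
Let $U_i$ and $\bar U_i$ be the upper and lower unipotent subgroups of $H_i$. As a module for either group, $\tau$ is a sheaf on a line, with coordinate $a_i$ or $\bar a_i$ respectively.
For $i\neq j$ the operators $\psi(ta_i\bar a_j)$ are defined on $\tau$ and commute with $T$. We call these one-parameter groups \emph{the six groups}.

\begin{prop} \label{P:operators}
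The group $\tilde A$ and the six groups act on the split stalks of all modules, compatibly with $\Gamma$-maps. On $\cF(\tau)_s=\tau_T$ these are the natural actions.
\end{prop}
\begin{proof}
Dilations with $t_1t_2t_3=1$ give $A$. Successive substitutions, with $e'=1-e$, give
\[
(e,e,e)\mapsto(1,e,e)\mapsto(1,1,e)\mapsto(1,1,-e')\mapsto(1,e',-e')\mapsto(e',e',-e').
\]
After a dilation this is $w(e,e,e)$. As substitutions commute with $H$, we have obtained $w$.

Now restrict $\cV$ to $d_2=d_3=0$. There $\overline{x_2x_3}$ is isotropic, so $\psi(t\phi)$ and $m_1(t)$ commute. Let $\cV(u,v)$ be the coinvariants on which they act by $\psi(tu)$ and $\psi(tv)$.
When $\phi=1$, the group $m_1$ moves $d_1$ simply transitively. This and the Fourier transform in $x_1$ give
\[
\cV_s\cong\cV(1,0)\cong\cV(0,\pm1).
\]
When $\phi=0$, the group $m_1$ preserves $d_1$. So $\psi(td_1)$ acts on the last space, and hence on $\cV_s$.

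It remains to compute this operator for $\cV=\cF(\tau)$. Only the pairs with $x_2x_3\neq 0$ contribute. They form the $H$-orbit of $(e,e)$, with stabilizer $T\bar U_2U_3$. At this pair, $\phi$ is the upper left entry of $x_1$,
and $m_1$ translates the lower right entry. Thus
\[
\cV(u,v)\cong(C_c(F^2)\otimes\tau)_{T\bar U_2U_3},
\]
where $F^2$ records the two off-diagonal entries of $x_1$. For $(u,v)=(1,0)$ the group $\bar U_2U_3$ acts on $C_c(F^2)$ by translations, and we recover $\tau_T$. For $(0,\pm1)$ it acts by multiplication, the two entries being its spectral
coordinates up to sign, and $-d_1$ is their product. The Fourier transform commutes with $\bar U_2U_3$. Therefore the operator is $\psi(\pm t\bar a_2a_3)$. Cyclic symmetry and conjugation by $w$ give the other five groups.
\end{proof}

We call a module \emph{large} if one of the six groups acts non-trivially on its split stalk.

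\section{The split stalk} \label{S:split}

Here we study the subspaces of $\tau_T$ that are \emph{stable}, meaning invariant under $\tilde A$ and the six groups.
Let $\bar\tau=\tau_T/\tau_T^{\circ}$ be the coinvariants for the six groups. Let $H^+=H_1H_2H_3$, so that $H=H^+T$.

\begin{lemma} \label{L:top}
If $\tau$ is $\cW$, or irreducible and generic, then $\bar\tau\cong\tau_{TU}\oplus\tau_{T\bar U}\cong\Ind_A^{\tilde A}\tau_{TU}$.
\end{lemma}
\begin{proof}
As an $H^+$-module, $\tau$ is a finite sum of products $\rho_1\otimes\rho_2\otimes\rho_3$ in which no $\rho_i$ has an invariant functional. Let $L_i$ and $\bar L_i$ be the kernels of the projections of $\rho_i$ onto its coinvariants
$r_i$ and $\bar r_i$ for $U_i$ and $\bar U_i$. Then $L_i+\bar L_i=\rho_i$. We must divide by the six subspaces $L_i\otimes\bar L_j\otimes\rho_k$. Their sum contains $(L_i\cap\bar L_i)\otimes\rho_j\otimes\rho_k$.
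So we may replace $\rho_i$ by $r_i\oplus\bar r_i$, and then exactly the mixed products are killed.
\end{proof}

\begin{lemma} \label{L:free}
If $\tau$ is irreducible and generic, then none of the six groups fixes a non-zero vector in $\tau_T$.
\end{lemma}
\begin{proof}
Let $t_i$ be the value of the $i$-th co-root at a uniformizer. Functions in a Kirillov model vanish at infinity, so each $\rho_i$ is torsion free, and hence flat, over $\bbC[t_i^{\pm1}]$. Thus $\tau/(t_1t_2t_3-1)\tau$ is flat over
$\bbC[t_2^{\pm1},t_3^{\pm1}]$, and so is its direct summand $\tau_T$. The vectors fixed by all $\psi(t\bar a_2a_3)$ inject into the stalk at $\bar a_2a_3=0$. This stalk is a subquotient of $\tau_{\bar U_2}\oplus\tau_{U_3}$,
so it is killed by a non-zero polynomial in $t_2$ and $t_3$.
\end{proof}

\begin{prop} \label{P:stable}
Let $\tau$ be a finite sum of irreducible generic representations, and let $K\subseteq\tau_T$ be stable. Then there is an $H$-submodule $\tau'$ of $\tau$ with $(\tau')_T^{\circ}\subseteq K\subseteq\tau'_T$.
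\end{prop}
\begin{proof}
Consider triples $\chi=(\chi_1,\chi_2,\chi_3)$, where $\chi_i$ is a non-trivial character of $U_i$ or of $\bar U_i$ and both kinds occur. Suppose that $\chi_j$ and $\chi_k$ are of opposite kinds.
The torus $T$ acts simply transitively on the hyperbola through $(\chi_j,\chi_k)$. So the corresponding stalk of $\tau_T$ is $\tau_{\chi_j,\chi_k}$, and $K$ defines a subspace $K_{\chi_j,\chi_k}$ of it.
Two more of the six groups act on this stalk, as $U_i$ and $\bar U_i$. Hence $K_{\chi_j,\chi_k}$ is an $H_i$-submodule. Its $\chi_i$-coinvariants form a subspace $K_{\chi}\subseteq\tau_{\chi}$.
This subspace is a joint stalk of $K$ for two commuting groups, so it does not depend on the choice of $j$ and $k$.

Write $\tau=\bigoplus\rho\otimes E_{\rho}$, where $\rho=\rho_1\otimes\rho_2\otimes\rho_3$ runs over distinct irreducible $H^+$-modules. By semisimplicity,
\[
K_{\chi_j,\chi_k}=\bigoplus_{\rho_i}\rho_i\otimes K(\rho_i).
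\]
So $K_{\chi}$ is graded by the isomorphism class of $\rho_i$ whenever the other two characters are of opposite kinds. Given $\rho_i$, we can choose $\chi_i$ of either kind with $(\rho_i)_{\chi_i}\neq 0$.
One choice shows that $K(\rho_i)$ is graded by $\rho_j$, and the other that it is graded by $\rho_k$. Since $\dim\rho_{\chi}\leq 1$, we get
\[
K_{\chi}=\bigoplus_{\rho_{\chi}\neq 0}\rho_{\chi}\otimes E_{\rho,\chi},\qquad E_{\rho,\chi}\subseteq E_{\rho}.
\]
Moreover $E_{\rho,\chi}$ does not depend on $\chi_i$, as long as the other two characters are of opposite kinds. Such changes connect any two triples for which $\rho$ is generic.
Thus $E_{\rho,\chi}=E'_{\rho}$ is independent of $\chi$. The space $\tau'=\bigoplus\rho\otimes E'_{\rho}$ is $H^+$-stable. It is also $T$-stable, because $tK_{\chi}=K_{t\chi}$.

By construction $K$ and $\tau'_T$ have the same stalks at all non-zero values of each $a_i\bar a_j$. Hence $K$ contains $(\tau')_T^{\circ}$, and the six groups fix the image of $K$ in $(\tau/\tau')_T$. This image is zero by Lemma \ref{L:free}.
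\end{proof}

\begin{cor} \label{C:large}
Let $\tau$ and $\tau'$ be irreducible and generic. If a quotient $\cF(\tau)/\cV$ is large, then $\cV_s=0$. If $\cF(\tau)\cong\cF(\tau')$, then $\tau\cong\tau'$.
\end{cor}
\begin{proof}
Apply the proposition to $\cV_s$, and to the graph of the isomorphism in $(\tau\oplus\tau')_T$. In the second case the resulting submodule of $\tau\oplus\tau'$ is non-zero and contains neither summand.
\end{proof}

\section{Modules with no split stalk} \label{S:nosplit}

In this section we use two classical dual pairs to find the submodules and quotients of $\cF(\tau)$ that the split stalk does not see.

\subsection{The pair $\PGL_2\times\Mp_2$}
Embed $\PGL_2$ diagonally in $H$, and let $U^{\Delta}=U\cap\PGL_2$.

\begin{lemma} \label{L:germs}
If $\tau$ is irreducible and generic, then $T$ has no eigenvector in $\tau_{U^{\Delta}}$.
\end{lemma}
\begin{proof}
We may replace $\tau$ by a product of three infinite-dimensional irreducible representations of $\GL_2$, realized in their Kirillov models. Then $\tau_{U^{\Delta}}$ is the restriction of the sheaf $\tau$ to the plane $a_1+a_2+a_3=0$.
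An eigenvector has compact $T$-stable support, so it is supported at the origin. Its germ is a non-zero $c\in r_1\otimes r_2\otimes r_3$, where $r_i$ is a translation invariant space of functions on $F^{\times}$ of dimension at most 2.
The function $c$ is homogeneous and vanishes on the plane. Letting one coordinate tend to zero, we find
\[
c(a,-a,b)=c(a,b,-a)=c(a,b,-b)=0\qquad\text{for all } a,b\in F^{\times}.
\]
Pick $a$ with $c(a,\cdot,\cdot)\neq 0$. By the first two equations, $\dim r_2=\dim r_3=2$ and this tensor has rank one. Evaluations at two points are proportional on $r_i$ exactly when the points are congruent modulo a proper open subgroup $N_i$ of $F^{\times}$.
So $c(a,b,b')=0$ if and only if $b\in-aN_2$ or $b'\in-aN_3$. By the third equation $F^{\times}=-aN_2\cup aN_3$. This forces $N_2=N_3$ to have index two, with $-1\notin N_2$.
Now $N_2$ is the norm group of a quadratic extension, and quadratic forms in four variables over $F$ are universal. Hence $-1=n+n'$ with $n,n'\in N_2$. Then $c(a,an,an')\neq 0$, a contradiction.
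\end{proof}

\begin{prop} \label{P:nonsplit}
Let $\cV$ be a module with $\cV_s=0$. Assume that $\cV$ is a quotient of $\cF(\cW)$, or a submodule of $\cF(\tau)$ with $\tau$ irreducible and generic. Then $\cV$ is small.
\end{prop}
\begin{proof}
Put $\tau=\cW$ in the first case. We must show that $\cV$ vanishes on every line where $\phi=0$ and two of the $d_i$ have fixed non-zero values. The group $\GL_2^3$ acts on $\cS$ and normalizes the actions of $H$ and $\Gamma$.
So, replacing $\tau$ by a conjugate, we may assume that the line is $d_2=d_3=1$. Let $\cV'$ be the restriction of $\cV$ to it. The pairs $(x_2,x_3)$ form the orbit of $(1,1)$, hence
\[
\cF(\tau)'\cong(C_c(\bbM_0)\otimes\tau)_{\PGL_2},
\]
where $\bbM_0$ is the space of traceless matrices. On the plane $d_2=d_3=1$ the operators $\psi(t\phi)$ and $m_1(t)$ generate a Heisenberg group, and the restriction of $\cV$ to this plane is $\cV'\otimes C_c(F)$.
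Thus $\cV'$ is a genuine $\Mp_2$-module, and on $\cF(\tau)'$ the action is the Weil representation. Our hypothesis says that $\cV'$ has no Whittaker coinvariants for the character given by the split elements of $\bbM_0$. Call such an $\Mp_2$-module degenerate.

Let $\mathcal Q$ be the largest degenerate quotient of $C_c(\bbM_0)$. The mixed model shows, as in \cite{Wal80}, that the Whittaker coinvariants of $C_c(\bbM_0)$ for $\PGL_2$ form the Gelfand-Graev representation of $\Mp_2$ for the same character.
Its Bernstein components are finitely generated, so it has no non-zero degenerate quotient. Therefore $U^{\Delta}$, and with it the diagonal $\SL_2$, acts trivially on $\mathcal Q$.

\smallskip
Suppose that $\cV$ is a quotient. Let $x\in\bbM_0$ generate a quadratic field $E$. The stalk of $\cV$ under the triple $(x,1,1)$ is a quotient $\tau/K$, and $K$ contains $gv-v$ for all $g$ in the diagonal $\SL_2$.
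The substitutions $m_2$ and $m_3$ generate a copy of $\SL_2(F)$ that acts linearly on the pair $(x_2,\overline{x_3x_1})$. At our triple this pair is a basis of $E$. So, for $k\in E$ of norm one, substitutions carry $(x,1,1)$ to its image under
$h=(k,1,1)\in H$. Hence $K$ is $h$-stable. For $k\neq\pm1$, the diagonal $\SL_2$ and its $h$-conjugate generate a group containing $H_1$. As $\tau_{H_1}=0$, we get $K=\tau$.
Thus $\cV'$ is supported at $d_1=0$. Being genuine, it is zero.

\smallskip
Suppose that $\cV$ is a submodule. A degenerate cuspidal summand of $C_c(\bbM_0)$ would consist of $\SL_2$-fixed functions, so there is none. Hence $\cV'$ has no cuspidal part.
There are only finitely many non-cuspidal degenerate irreducible representations, so finitely generated submodules of $\cV'$ have finite length. If $\cV'\neq 0$, then dilation by a uniformizer, $t$, has an eigenvector in the Jacquet module
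\[
(C_c(\mathcal N)\otimes\tau)_{\PGL_2},
\]
where $\mathcal N$ is the nilpotent cone. For $c\in\bbC^{\times}$, the operator $t-c$ is injective on $C_c(\mathcal N)$, and its cokernel is a direct sum of non-cuspidal representations of finite length.
So it suffices to show that $\Tor_1^{\PGL_2}(\rho,\tau)=0$ for every irreducible non-cuspidal $\rho$. For a principal series this follows from Lemma \ref{L:germs} and Shapiro's lemma.
It passes to submodules because $\Tor_2$ vanishes for a group of rank one.
\end{proof}

\subsection{The pair $\SO_4\times\Sp_4$} \label{SS:Sp4}
Let $\tilde\rho$ be an infinite-dimensional irreducible representation of $\GL_2$. By \cite[Proposition 7.2]{HS24}, the lifts to $\SO(\bbM)=H/H_1$ of its $\SL_2$-summands add up to $\tilde\rho\otimes\tilde\rho^{\vee}$.
Both restrictions are multiplicity free, and in both the number of summands is the number of self-twists of $\tilde\rho$. So the representations $\sigma_1(\rho)$ are irreducible, generic and pairwise distinct.

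\begin{prop} \label{P:small}
Let $\tau$ be $\cW$, or irreducible and generic. Then
\[
\Hom_{\Gamma}(\cF(\tau),\rho^{(i)})\cong\Hom_H(\tau,\sigma_i(\rho)^{\vee}).
\]
If $\tau$ is irreducible, then small quotients of $\cF(\tau)$ have finite-dimensional stalks away from the origin, and $\Gamma$ acts trivially on small submodules.
\end{prop}
\begin{proof}
Let $i=1$ and $d\neq 0$. The stabilizer $H_d$ of $x_1=\diag(1,d)$ is a split $\SO_4$. Its two factors are $H_1$ and a diagonal $\SL_2\subset H_2H_3$, which we denote by $H'$. In the variables $(x_2,\overline{x_3x_1})$, the restriction of $\cF(\tau)$ to $d_1=d$ is
\[
(C_c(\bbM^2)\otimes\tau)_{H_d}.
\]
The last two factors of $M'$ and $U_{-\alpha}$ generate the Weil action of $\Sp_4$. For a small module this action is trivial, so the restriction is the stalk at $(d,0,0,0)$.

That stalk of $\cF(\tau)$ comes from the pairs spanning an isotropic subspace. The Siegel Levi $\GL_2$ acts on them geometrically, twisted by $|\det|^2$. On functions on the pairs of rank at most one, every cuspidal support contains $\nu^{3/2}$.
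As in \cite[Section 4]{MS97}, they are killed by an element of the Bernstein center that is 1 on the trivial representation. So the $\GL_2$-invariants and coinvariants of the stalk can be computed from the pairs of rank two.
The two families of isotropic planes contribute twists of
\[
\tau_{U_1} \quad\text{and}\quad \tau_{U\cap H'},
\]
on which $\SL_2\subset\GL_2$ acts through $H'$ and $H_1$ respectively. If $\tau$ is irreducible, neither space has invariants. This proves the last claim. The second space has no coinvariants. Those of the first are finite-dimensional if $\tau$ is irreducible.

Now integrate $f\in\cS$ over the $x_2$ with zero first column and the $x_3$ with zero second row. These are isotropic planes on which $x_2x_3=0$, so we get a $\Gamma$-map onto the small module $C_c(\bbM)$.
If $g_1$ is upper triangular with diagonal $(u,v)$, the measure is scaled by $|u/v|^2$. Frobenius reciprocity gives $\cS\rightarrow I_1\otimes C_c(\bbM)$, and hence
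\[
\Psi:\cF(\tau)\rightarrow(I_1\otimes C_c(\bbM)\otimes\tau)_H.
\]
At $(d,0,0,0)$ this is integration over the planes of the first family, that is, the projection onto the $\GL_2$-coinvariants. It follows that a map $\cF(\tau)\rightarrow\rho^{(1)}$ is zero on $\ker\Psi$, and that $\Gamma$ acts trivially on the cokernel of $\Psi$.
By Rallis' theorem \cite[Chapter 3]{MVW87}, $C_c(\bbM)_{\SL_2}$ embeds into a sum of two representations, one trivial on $H_2$ and the other on $H_3$. Since $\tau_{H_2}=\tau_{H_3}=0$, the cokernel is zero. The formula follows.
\end{proof}

\subsection{Invariant vectors}
Let $\sigma_{\infty}=I_1\otimes I_2\otimes I_3$. It is self-dual, and it equals $\sigma_i(\rho_{\infty})$ for each $i$.

\begin{lemma} \label{L:invariants}
If $\tau\not\cong\sigma_{\infty}$ is irreducible and generic, then $\cF(\tau)$ has no non-zero $\Gamma$-invariant vector.
\end{lemma}
\begin{proof}
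Such a vector has a non-zero image in the stalk at the origin. The image is fixed by the torus $T'$ of $M'$, which acts by $|t_1t_2t_3|^2f(t_1x_1,t_2x_2,t_3x_3)$.
Where $x_i=0$ the $i$-th factor acts by $\nu^2$, so we may discard this locus. On what remains each $x_i$ has rank one. In the plane on which $g_k$ acts we then have two lines, an image and a kernel.
Let $I$ be the set of $k$ for which they coincide. It is not empty, since $\phi=0$. The stratum of $I$ is
\[
H\times^{SU_I}(F^{\times})^3,\qquad U_I=\prod_{k\in I}U_k.
\]
The $k$-th co-root scales the two matrices on which $g_k$ acts. The weights are $(1,1)$ if $k\in I$, and $(1,-1)$ otherwise. Hence $S\rightarrow(F^{\times})^3$ is an isomorphism if $|I|$ is odd. The stratum then contributes a twist of $\tau_{U_I}$, with $T'$ acting through $S$, and no $\Tor_1$.

If $|I|=2$, the kernel is a one-dimensional torus with a non-trivial component at the index not in $I$. It has no eigenvector in $\tau_{U_I}$, so again there is no $\Tor_1$. The contribution is compactly induced from a subgroup of $T'$ of co-rank one, and it has no fixed vector.

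Thus the strata give a filtration. For $|I|=1$ there is no fixed vector, because $S$ has no eigenvector in $\tau_{U_I}$. So a fixed vector must appear for $|I|=3$, where the stratum is $H/U$.
It gives a positive exponent of $\tau$ equal to $\nu^{\pm3}$ on each co-root. Hence $\tau\cong\sigma_{\infty}$.
\end{proof}

\section{The dual pair in $E_6$} \label{S:E6}

We now find the irreducible quotients of $\cF(\tau)$ that are neither large nor small. Let $\xi$ be an irreducible representation of $\tilde A$. It is self-dual, of dimension 1 or 2. By Proposition \ref{P:FJmin},
\[
\cE(\xi)=(C_c(D^3)\otimes\xi)_{\tilde A}
\]
is the image under $FJ$ of the big lift of $\xi$ to $G$. The fiber of $D^3$ over $s$ is an $\tilde A$-torsor, so $\cE(\xi)_s=\xi$. Hence the lift has exactly one irreducible subquotient with a non-zero split stalk. This is $\pi_{\xi}$.
Since $\Delta$ is a square on $D^3$, all other subquotients of $\cE(\xi)$ are small, by the argument with $\Mp_2$ in Proposition \ref{P:nonsplit}. For the same reason $\pi_{\xi}$ is not adjacent to $1_G$.

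Let $\mu\subset\xi$. Then $\cE(\xi)$ is a summand of $(C_c(D^3)\otimes\mu^{-1})_A$, with equality if $\mu^2\neq 1$. The restriction of the latter to $d_1=d$ is the lift of $\mu_1$ from $\SO(D)$ to $\Sp_4$, a space of homogeneous functions on $F^4\setminus 0$.
It has a trivial subquotient only if $\mu_1=\nu^{\pm2}$. In that case there is exactly one, and it is a quotient but not a submodule. For $\mu_1=\nu^2$ it comes from the $\Gamma$-map that integrates over $x_2\in Fe'$ and $x_3\in Fe$.
For $\mu_1=\nu^{-2}$ exchange $e$ and $e'$. Thus:
\begin{itemize}
\item $\Gamma$ acts trivially on every small submodule of $\cE(\xi)$.
\item For each $i$ with $\mu_i=\nu^{\pm2}$ we have a small quotient $q_i$ of $\cE(\xi)$. A submodule has a subquotient $\rho^{(i)}$ if and only if $q_i$ is non-zero on one of its stalks with $d_i\neq 0$.
\end{itemize}

\begin{prop} \label{P:E6}
Let $\tau$ be $\cW$, or irreducible and generic. An irreducible quotient of $\cF(\tau)$ that is neither large nor small is $FJ(\pi_{\xi})$ for some $\xi$, and
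\[
\Hom_{\Gamma}(\cF(\tau),FJ(\pi_{\xi}))\cong\bigoplus_{\mu}\Hom_H(\tau,I(\mu)^{\vee}).
\]
The sum is over the $\mu\subset\xi$ such that $\mu_i\neq\nu^2$ for all $i$.
\end{prop}
\begin{proof}
Restrict $f\in\cS$ to upper triangular matrices and integrate over the three upper right entries. This is a $\Gamma$-map onto $C_c(D^3)$. It is $B$-equivariant up to $\delta_B$, so it induces
\[
\cF(\tau)\rightarrow(C_c(D^3)\otimes\tau_{TU})_A\cong(C_c(D^3)\otimes\bar\tau)_{\tilde A},
\]
where we used Lemma \ref{L:top}. The upper triangular triples over $s$ form the $B$-orbits of $(e,e,e)$ and $w(e,e,e)$. Hence, on split stalks, this map is the projection $\tau_T\rightarrow\bar\tau$. So every
\[
\lambda\in\Hom_{\tilde A}(\bar\tau,\xi)\cong\bigoplus_{\mu\subset\xi}\Hom_B(\tau,\mu^{-1})\cong\bigoplus_{\mu\subset\xi}\Hom_H(\tau,I(\mu)^{\vee})
\]
is the split stalk of a map $\Phi_{\lambda}:\cF(\tau)\rightarrow\cE(\xi)$. Taking $\tau=\cW$, we see that $\cE(\xi)$ is not large.

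Let $\cF(\tau)/\cV$ be irreducible, and neither large nor small. By Proposition \ref{P:nonsplit}, its split stalk is a non-zero quotient of $\bar\tau$. The latter is finite-dimensional or, for $\tau=\cW$, the regular representation \cite{BH03}.
So the stalk has an irreducible quotient $\xi$. Let $\lambda:\bar\tau\rightarrow\xi$ be the composite. Then $\Phi_{\lambda}(\cV)$ has no split stalk, so $\Gamma$ acts trivially on it.
Therefore $\cF(\tau)/\cV\cong FJ(\pi_{\xi})$, and the image of $\Phi_{\lambda}$ has no subquotient $\rho^{(i)}$. Conversely, suppose that the image of $\Phi_{\lambda}\neq 0$ has no such subquotient. By Lemma \ref{L:minimal} it has $FJ(\pi_{\xi})$ as a quotient.

It remains to decide when $q_1\Phi_{\lambda}$ vanishes at all $d_1=d\neq 0$. It is enough to treat $\lambda\in\Hom_B(\tau,\mu^{-1})$ with $\mu_1=\nu^{\pm2}$. In the notation of Section \ref{SS:Sp4}, the map on stalks is
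\[
f\otimes v\mapsto\int_{(B\cap H_d)\backslash H_d}\ell(hf)\,\lambda(hv)\,dh,
\]
where $\ell$ is integration over the pairs in a fixed isotropic plane. If $\mu_1=\nu^{-2}$, this plane is $H_1$-stable. The integral over $H_1$ then produces an $H_1$-invariant functional on $\tau$, so it is zero.

If $\mu_1=\nu^2$, the plane is $H'$-stable. By the proof of Proposition \ref{P:small}, the map is non-zero as soon as the average of $\lambda$ over $(B\cap H')\backslash H'$ is. Take a summand $\rho_1\otimes\rho_2\otimes\rho_3$ of $\tau$ on which $\lambda\neq 0$.
By uniqueness of Whittaker functionals, $\lambda$ is a pure tensor there. Since $\mu_2\mu_3=\nu^{-2}$, it maps $\rho_2$ and $\rho_3$ to two mutually dual principal series of $\SL_2$.
The average is given by the pairing of the two images, after one of them is conjugated by $\diag(1,d)$. If the principal series are semisimple, these conjugates span. If not, one of the two series has the trivial representation as its only proper submodule, and the image in it is everything.
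In both cases the pairing is non-zero for some $d$.
\end{proof}

\section{Lifts of generic representations} \label{S:lifts}

We return to $G$. Two preparations are needed: one on the trivial representation, which $FJ$ does not see, and one on the overlap of the two families.

\begin{lemma} \label{L:trivial}
For $\sigma$ irreducible and generic, $\dim\Hom_G(\Theta(\sigma),1_G)$ is 1 if $\sigma\cong\sigma_{\infty}$, and 0 otherwise. The non-trivial constituent $\pi$ of $\Theta_i(\rho_{\infty})$ has $m(\pi)=0$.
\end{lemma}
\begin{proof}
The centralizer of $H_j$ is of type $D_6$. By \cite[Proposition 2.2]{HS24}, the normalized Jacquet module of $\Pi$ along $U_j$ has the quotient $\nu^3\otimes\Pi[\Spin_{12}]$. The minimal representation $\Pi[\Spin_{12}]$ is the classical lift of $1_{\SL_2}$.
By \cite[Proposition 7.2]{HS24}, its restriction to $\Spin_4\times G$ has the quotient $\rho_{\infty}\otimes\rho_{\infty}\otimes\Theta_i(\rho_{\infty})$. The three values of $j$ give the three values of $i$.
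By Frobenius reciprocity, $\Theta_i(\rho_{\infty})$ is a quotient of the sum of the lifts of the quadratic twists of $\sigma_{\infty}$. Having a unique irreducible quotient, it is a quotient of one of these lifts.
By Proposition \ref{P:small}, that lift is $\Theta(\sigma_{\infty})$. The first claim follows, since $m(1_G)=1$ for every Whittaker datum and $\sigma_{\infty}$ is generic for all of them.

In particular $\Theta_i(\rho_{\infty})$ is a quotient of $C_c(G/G_2)$. If $\pi$ were a quotient too, so would be their direct sum. This would give two independent maps $\cF(\cW)\rightarrow\rho_{\infty}^{(i)}$, contrary to Proposition \ref{P:small}.
\end{proof}

\begin{lemma} \label{L:overlap}
Let $\sigma$ be an irreducible generic quotient of $I(\mu)$. Then $\sigma$ is of the form $\sigma_i(\rho)$ if and only if some $\mu_j=\nu^2$. If it is not of this form, then it determines $\mu$.
\end{lemma}
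\begin{proof}
Write $g_i=\diag(u_i,v_i)$ on $S$. The non-cuspidal $\rho$ give, as $\sigma_1(\rho)$, exactly the generic constituents of the principal series induced from the characters $|u_1/v_1|^{3/2}\chi(u_2/u_3)$.
These characters are the $\mu\delta_B^{1/2}$ with $\mu_1=\nu^2$. A Weyl conjugate of one of them restricts to $T\cong F^{\times}$ as $\nu^{\pm3/2}$ or $\nu^{\pm3/2}\chi^{\pm1}$. If it has the form $\mu\delta_B^{1/2}$, this restriction is $\nu^{3/2}$.
Then either $\mu_1=\nu^2$, or $\chi=\nu^{\pm3}$ and $\mu_2=\mu_3=\nu^2$. This proves the first claim.

Put $\chi_i=\mu_i\nu$. Any other character for $\sigma$ is obtained from $\mu\delta_B^{1/2}$ by a non-empty set $I$ of reflections, and restriction to $T$ gives $\prod_{i\in I}\chi_i=1$. Recall that $\chi_1\chi_2\chi_3=\nu^3$.
If $|I|=1$ the character is unchanged. If $|I|=2$ the remaining $\mu_j$ is $\nu^2$. The case $|I|=3$ is impossible.
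\end{proof}

\begin{thm} \label{T:howe}
Let $\sigma$ be an irreducible generic representation of $H$. Then $\Theta(\sigma)$ is non-zero and has finite length.
\begin{enumerate}
\item If $\sigma\cong\sigma_i(\rho)$, then $\Theta(\sigma)$ is reducible and $\theta_i(\rho)$ is its unique irreducible quotient.
\item If $\sigma$ is a quotient of $I(\mu)$ and is not as in (1), then $\Theta(\sigma)$ is reducible. Its maximal semisimple quotient is the sum of the $\pi_{\xi}$ with $\xi\supset\mu$. There are two summands if every $\mu_i$ has order two, and one otherwise.
\item In all other cases $\Theta(\sigma)$ is irreducible, and it is not a quotient of $\Theta(\sigma')$ for any irreducible generic $\sigma'\not\cong\sigma$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\tau=\sigma^{\vee}$. Since $\tau$ is generic, $\cF(\tau)$ is large and its split stalk is infinite-dimensional. By Proposition \ref{P:stable} and Lemma \ref{L:top}, some finitely generated submodule has the full split stalk.
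The quotient by it is small, by Proposition \ref{P:nonsplit}. The three axes contain finitely many equivalence classes. So, by Proposition \ref{P:small}, finitely many more generators leave a quotient on which $\Gamma$ acts trivially.
That quotient is zero by Lemma \ref{L:minimal}. In view of Lemma \ref{L:trivial}, $\Theta(\sigma)$ is finitely generated.

Next we list the irreducible quotients of $\cF(\tau)$. Those that are not large are given by Lemma \ref{L:minimal}, Propositions \ref{P:small} and \ref{P:E6}, and Lemma \ref{L:overlap}. They are the $\rho^{(i)}$ with $\sigma\cong\sigma_i(\rho)$ in case (1),
the $FJ(\pi_{\xi})$ with $\xi\supset\mu$ in case (2), and none in case (3). Each occurs once. If some irreducible quotient is large, then $\Gamma$ acts trivially on its kernel, by Corollary \ref{C:large} and Propositions \ref{P:nonsplit} and \ref{P:small}.
This is impossible in cases (1) and (2). In case (3) it must happen, and the kernel is zero by Lemma \ref{L:invariants}.

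By Corollary \ref{C:faithful}, $\Theta(\sigma)$ has only finitely many irreducible quotients. Being finitely generated, it has finite support in the Bernstein variety, and hence finite length.
Assume that $\sigma\not\cong\sigma_{\infty}$. Then $1_G$ is not a quotient, so Proposition \ref{P:sub} matches the irreducible quotients of $\Theta(\sigma)$ with those of $\cF(\tau)$. Also, the pair $(i,\rho)$ in (1) is unique.
For $\sigma=\sigma_{\infty}$, Lemma \ref{L:trivial} shows that the only irreducible quotient is $1_G=\theta_i(\rho_{\infty})$. This proves (1).
In (2) there are two choices of $\xi$ exactly when $\mu^2=1$. No $\mu_i$ is trivial, since otherwise $H_i$ would act trivially on $\sigma$.

In case (3), $\Theta(\sigma)$ has a single non-trivial constituent. Its split stalk is infinite-dimensional, so it is not adjacent to $1_G$. Any trivial constituent would therefore give a trivial quotient. Thus $\Theta(\sigma)$ is irreducible.
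As it is large, it can be a quotient of $\Theta(\sigma')$ only if $\sigma'$ is in case (3), and then Corollary \ref{C:large} applies.
\end{proof}

Each $\SL_2$-factor of a unitary generic constituent of a principal series is a quotient of a principal series only for exponents of real part less than 1. The three exponents of $I(\mu)$ add up to 3, and $\rho_{\infty}$ is not unitary. Hence:

\begin{cor}
The map $\sigma\mapsto\Theta(\sigma)$ is an injection from irreducible unitary generic representations of $H$ to irreducible representations of $G$.
\end{cor}

\section{Lift from $G$ to $H$} \label{S:back}

For an irreducible representation $\pi$ of $G$, put $\Theta(\pi)=(\Pi\otimes\pi^{\vee})_G$. Then $m(\pi)=\dim\Theta(\pi)_{U,\psi_U}$. If $\Theta(\pi)\neq 0$, then $FJ(\pi)$ is a module in the sense of Section \ref{S:triples}.

\begin{prop} \label{P:back}
If $m(\pi)\neq 0$ and $FJ(\pi)$ is large, then $\Theta(\pi)$ is irreducible.
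\end{prop}
\begin{proof}
By symmetry we may assume that $FJ(\pi)_s$ has a non-zero stalk $Y$ at a non-zero value of $\bar a_2a_3$. We have $\cS=\cF(C_c(H))$. So the surjection $\Pi\rightarrow\pi\otimes\Theta(\pi)$ gives, as in the proof of Proposition \ref{P:stable}, a surjection
\[
\ind_{\bar U_2U_3}^H\chi\rightarrow Y\otimes\Theta(\pi)
\]
of $H_1\times H$-modules. Here $\chi$ is a character, and $H_1$ acts on the source by translations commuting with $H$. For the two actions of $H_1$, the source is a sum of summands of regular representations, twisted by conjugation in $\GL_2$.
Thus a $\GL_2$-invariant element of the Bernstein center acts in the same way through $Y$ as its transpose does through $\Theta(\pi)$. It must then be a scalar. It follows that $Y$ has an irreducible quotient $\rho$,
and that $\Theta(\pi)$, as an $H_1$-module, is a sum of conjugates of $\rho^{\vee}$.

Since $m(\pi)\neq 0$, the representation $\rho$ is not trivial. So the groups attached to $a_1\bar a_2$ and $\bar a_1a_3$ act non-trivially, and the same argument applies to $H_3$ and $H_2$.
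Hence $\Theta(\pi)$ is a direct sum of irreducible generic representations of $H$. By Theorem \ref{T:howe} there is only one summand.
\end{proof}

\begin{thm} \label{T:mult}
Let $\pi$ be an irreducible representation of $G$. If $\pi\cong\pi_{\xi}$, then $m(\pi)$ is the number of characters $\mu\subset\xi$ such that $\mu_i\neq\nu^2$ for all $i$.
Otherwise $m(\pi)\leq 1$, with equality if and only if $\pi$ is a quotient of $\Theta(\sigma)$ for an irreducible $(U,\psi_U)$-generic $\sigma$.
\end{thm}
\begin{proof}
Note that $\Hom_H(\cW,\sigma^{\vee})$ is the space of $\psi_U$-Whittaker functionals on $\sigma$. For $\sigma=I(\mu)$ it is a line. So the first claim follows from Proposition \ref{P:E6} and Corollary \ref{C:faithful}.

If $\sigma$ is $(U,\psi_U)$-generic, then $\Theta(\sigma)$ is a quotient of $C_c(G/G_2)$. Conversely, assume that $m(\pi)\neq 0$ and that $\pi$ is not one of the $\pi_{\xi}$. The case $\pi=1_G$ is covered by Lemma \ref{L:trivial}.
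Otherwise $FJ(\pi)$ is an irreducible quotient of $\cF(\cW)$, and it is large or small by Proposition \ref{P:E6}. If it is large, apply Proposition \ref{P:back}. If it is small, it is some $\rho^{(i)}$ by Lemma \ref{L:minimal}.
Proposition \ref{P:small} shows that $m(\pi)=1$ and that $\sigma_i(\rho)$ is $(U,\psi_U)$-generic. By Lemma \ref{L:trivial}, $\rho\neq\rho_{\infty}$. So $\pi=\theta_i(\rho)$, which is a quotient of $\Theta(\sigma_i(\rho))$.
\end{proof}

In particular, $m(\pi)=2$ exactly for the $\pi_{\xi}$ with $\xi=\Ind_A^{\tilde A}\mu$, where $\mu^2\neq 1$ and no $\mu_i$ is $\nu^{\pm2}$.

\section{Non-generic representations} \label{S:nongeneric}

If $H_1$ acts trivially on $\sigma$, then $\Theta(\sigma)$ is obtained by restricting the $\Spin_{12}$-module $\Pi_{H_1}$ to $H_2H_3\times G$. We identify this module.

\begin{prop}
As a $\Spin_{12}$-module, $\Pi_{H_1}$ is isomorphic to the classical big lift $\Sigma$ of the trivial representation of $\Sp_4$ to the split $\rO_{12}$.
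\end{prop}
\begin{proof}
Let $I$ and $I'$ be the degenerate principal series induced from $\nu^{-1}$ on the two Siegel parabolics of $\Spin_{12}$. By \cite[Propositions 2.1 and 5.4]{HS24}, they are non-split of length two, and $\Pi_{H_1}$ is dual to the socle of one of them.
By Rallis' theorem, $\Sigma$ embeds into $I\oplus I'$, and its spherical vector has two non-zero components. So both socles are spherical. Their Satake parameters are conjugate to $(3,2,2,1,1,0)$. Hence the socles are isomorphic and self-dual.

For either Siegel parabolic, $\Sigma$ has no Fourier coefficients of rank 6, while the corresponding induced representation has them. Thus $\Sigma$ lies in the sum of the socles. Its coefficients of rank 4 are one-dimensional, because the fiber of the moment map is a single $\Sp_4$-orbit. So $\Sigma$ is irreducible.
\end{proof}

Consequently $(\Pi\otimes\sigma^{\vee})_{H^+}$ is obtained by lifting classically from $\Spin_4$ to $\Sp_4$, and then from $\Sp_4$ to $G$. It has finite length, and it contains $\Theta(\sigma)$ as a summand.
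Together with Theorem \ref{T:howe}, this shows that $\Theta(\sigma)$ has finite length for every irreducible $\sigma$. Moreover, a reflection in $\rO_4$ acts on $\Sigma$, commutes with $G$, and exchanges $H_2$ and $H_3$.
So the correspondence is not one to one on non-generic representations, and the hypothesis that $\sigma$ is generic cannot be removed from Theorem \ref{T:howe}.

\end{document}
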